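\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{An Elementary Proof of 2D Crystallization\\ among Bravais Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of B\'etermin's theorems on the optimality of the triangular lattice among planar Bravais lattices, at high density and without density constraint. Their difficult ingredient is Montgomery's theorem on minimal theta functions. We prove it by one-variable calculus, from the following alternative. Either a lattice has a vector so short that this vector and its opposite already cost more than the whole triangular lattice, or it is a linear image of the triangular lattice in which every orbit of the rotation of order three has gained energy. A one-line estimate then treats all the potentials at high density, and two explicit contractions remove the density constraint.
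\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

Particles confined to a plane at low temperature often arrange themselves on a triangular lattice (see the review \cite{BL}). A basic model of this phenomenon lets the particles interact in pairs and restricts the competition to Bravais lattices $L\subset\R^2$. One then minimizes
$$
E_f[L]:=\sum_{p\in L^*}f(\|p\|^2),\qquad L^*:=L\setminus\{0\},
$$
with or without prescribing the area $|L|$ of a primitive cell. The expected minimizer of area $A$ is
$$
\Lambda_A:=\sqrt{2A/\sqrt3}\,\big[\Z(1,0)\oplus\Z(1/2,\sqrt3/2)\big].
$$

For inverse powers, that is, for the Epstein zeta function $\zeta_L(s):=\sum_{p\in L^*}\|p\|^{-s}$, the optimality of $\Lambda_A$ is due to Rankin, Cassels, Ennola and Diananda \cite{Rankin,Cassels,Ennola,Diananda}. Montgomery \cite{Mont} proved it for all the theta functions
$$
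\theta_L(\alpha):=\sum_{p\in L}e^{-2\pi\alpha\|p\|^2},\qquad \alpha>0,
$$
by determining the signs of two partial derivatives on the modular fundamental domain, through delicate estimates on Jacobi theta functions. Building on joint work with Zhang \cite{BZ}, B\'etermin \cite{Bet} deduced from Montgomery's theorem the optimality of $\Lambda_A$ for many potentials that have an attractive part. Luo and Wei have since obtained sharper results for some of these potentials \cite{LW1,LW2}. The Gaussian inequality has also recently been extended to arbitrary configurations \cite{OpenAI} (see \cite{FP} for the equality case), by a much longer argument relying on computer-certified estimates.

Our purpose is to prove the two main theorems of \cite{Bet} from scratch, without assuming Montgomery's theorem or any other optimality result. In the first one, $\mu_f$ is the inverse Laplace transform of $f$. Admissible potentials are introduced in Definition \ref{adm}, and they include those of \cite{Bet}.

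\begin{thm}\label{THM1}
Let $f$ be admissible, let $A>0$, and put
$$
g_A(y):=y^{-1}\mu_f\Big(\frac{\pi}{yA}\Big)+\mu_f\Big(\frac{\pi y}{A}\Big),\qquad y\geq1.
$$
There is a constant $C_A$, depending only on $f$ and $A$, such that every Bravais lattice $L$ of area $A$ satisfies
\begin{equation}\label{rep}
E_f[L]=\frac{\pi}{A}\int_1^{+\infty}\Big[\theta_L\Big(\frac{y}{2A}\Big)-1\Big]g_A(y)\,dy+C_A.
\end{equation}
If $g_A\geq0$ a.e., then $\Lambda_A$ minimizes $E_f$ among Bravais lattices of area $A$. It is then the only minimizer up to rotation, unless $g_A=0$ a.e.
\end{thm}

\noindent The second theorem concerns three families of potentials, with nonzero real coefficients $a_i$, $b_j$ and with $x_1<\dots<x_n$:
\begin{itemize}
\item $\varphi_{a,x}(r)=\sum_{i=1}^n a_ie^{-x_ir}/r$, where $x_1>0$ and either $\sum_{i=1}^na_i>0$ or all the partial sums $\sum_{i=1}^ka_i$ are nonnegative;
\item $V_{a,x}(r)=\sum_{i=1}^na_ir^{-x_i}$, where $x_1>1$ and $a_n>0$;
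\item $f_{a,x,b,t}(r)=V_{a,x}(r)+\sum_{j=1}^mb_je^{-t_j\sqrt r}$, where $V_{a,x}$ is as above and $t_j>0$.
\end{itemize}

\begin{thm}\label{THM2}
\textnormal{\textbf{A. High density.}} For each $f$ in one of these families there is $A_0>0$ such that, whenever $0<A\leq A_0$, the minimizers of $E_f$ among Bravais lattices of area $A$ are exactly the rotations of $\Lambda_A$.

\medskip\noindent
\textnormal{\textbf{B. Free density.}} In each of the following cases, $E_f$ has exactly one minimizer among all Bravais lattices, up to rotation, and this minimizer is triangular.
\begin{enumerate}
\item $f(r)=\varphi^{AR}_{a,x}(r):=(a_2e^{-x_2r}-a_1e^{-x_1r})/r$, where $0<a_1<a_2$, $0<x_1<x_2$ and
\begin{equation}\label{cond}
\begin{gathered}
\frac{a_1\big(1+\frac{x_1}{x_2}\pi\big)}{a_2(1+\pi)}\,e^{(1-\frac{x_1}{x_2})\pi}\geq1,\\
\frac{a_1\big(a_1x_2+x_1(a_2-a_1)\pi\big)}{a_2x_2\big(a_1+(a_2-a_1)\pi\big)}\,e^{(1-\frac{x_1}{x_2})(\frac{a_2}{a_1}-1)\pi}\geq1.
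\end{gathered}
\end{equation}
These conditions hold when $a_2=2a_1$ and $x_1\leq0.695\,x_2$.
\item $f(r)=V^{LJ}_{a,x}(r):=a_2r^{-x_2}-a_1r^{-x_1}$, where $a_1,a_2>0$, $1<x_1<x_2$ and $h(x_2)\leq h(x_1)$, with $h(t):=\pi^{-t}t\,\Gamma(t)$. The minimizer then has area
\begin{equation}\label{area}
A_*=\left(\frac{a_2x_2\zeta_{\Lambda_1}(2x_2)}{a_1x_1\zeta_{\Lambda_1}(2x_1)}\right)^{\frac1{x_2-x_1}}.
\end{equation}
The condition on $h$ holds for $(x_1,x_2)=(1.5,2)$, $(1.5,2.5)$, $(1.5,3)$, $(2,2.5)$, $(2,3)$.
\end{enumerate}
\end{thm}

\begin{remark}\label{degenerate}
These statements exclude three degenerate cases which the wording of \cite{Bet}\footnote{Our comments on \cite{Bet} refer to the arXiv text.} allows, but in which the conclusion can fail. If $g_A=0$ a.e., then by \eqref{rep} all lattices of area $A$ have the same energy. If $t_j<0$, the corresponding lattice sum diverges. Finally, the condition $\sum a_i\geq0$ alone is not enough for $\varphi_{a,x}$, as Remark \ref{counter} shows. Our hypothesis on $\varphi_{a,x}$ describes exactly the cases in which the area bound obtained in \cite{Bet} is positive. On the other hand, we do not need the restriction $x_1>3/2$ imposed there on $f_{a,x,b,t}$.
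\end{remark}

The main simplification is the proof of Montgomery's theorem in Section \ref{sec:theta}, whose only numerical input is $e^{2\pi/\sqrt3}>32$. Its ingredients have precedents. Sarnak and Str\"ombergsson \cite{SS} combine a short-vector bound near the cusp with a local estimate near the optimal lattice, as do Luo and Wei \cite{LW3} in dimension three. In those works a compact region lies between the two and is handled by computer. Averaging over shells that are spherical designs yields local optimality in \cite{Coul,CS}. Bounding a sum over a design by Hermite interpolation is a standard device \cite{CK}, and design bounds are applied shell by shell to Gaussian sums in \cite{BMVZ}. What appears to be new is that, in the plane, a comparison of only three vectors at a time is valid so far from the triangular lattice that it overlaps the short-vector region, so that nothing lies in between.

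For the remaining steps we follow the plan of \cite{Bet}. Formula \eqref{rep} is obtained, as it is there, by Riemann's splitting of the integral, and the idea of contracting a lattice of large area comes from \cite{BZ,Bet}. However, one inequality replaces the root bounds and case-by-case estimates at high density, and no compactness argument on lattices is needed. We also prove that the optimal area in Theorem \ref{THM2}.B.1 is unique, which is asserted but not checked in \cite{Bet}.

Section \ref{sec:prel} collects the classical facts that we use, and Section \ref{sec:theta} treats theta functions. Theorems \ref{THM1} and \ref{THM2}.A are proved in Section \ref{sec:suff}, and the two cases of Theorem \ref{THM2}.B in Sections \ref{sec:yuk} and \ref{sec:LJ}.

\section{Preliminaries}\label{sec:prel}

\subsection{Bravais lattices and theta functions}

By Lagrange--Gauss reduction, every Bravais lattice has a basis $(u,v)$ in which $u$ is a shortest nonzero vector and
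\begin{equation}\label{reduced}
0\leq2\,u\cdot v\leq\|u\|^2\leq\|v\|^2.
\end{equation}
We call a lattice \textbf{triangular} if it is a rotation of some $\Lambda_A$. It is convenient to use the function
$$
T_L(y):=\theta_L\Big(\frac{y}{2|L|}\Big)=\sum_{p\in L}e^{-\pi y\|p\|^2/|L|},
$$
which does not change when $L$ is rotated or dilated. We write $T$ for the function $T_{\Lambda_A}$ common to all triangular lattices. The dual of $L$ is $|L|^{-1}L$ rotated by a right angle, so Poisson summation gives
\begin{equation}\label{jacobi}
T_L(1/y)=y\,T_L(y),\qquad y>0.
\end{equation}

\subsection{Admissible potentials}

\begin{defi}\label{adm}
A potential $f$ is \textbf{admissible} if $f(r)=\int_0^{+\infty}e^{-rt}\mu_f(t)\,dt$ for a real measurable function $\mu_f$ such that
$$
\int_0^{+\infty}(1+t^{-1})e^{-rt}|\mu_f(t)|\,dt<+\infty\quad\text{for every }r>0.
$$
\end{defi}

\noindent In \cite{Bet}, $f$ is required to be holomorphic for $\operatorname{Re}z>0$ and $O(|z|^{-\eta})$ at infinity, with $\eta>1$. The Laplace inversion formula then shows that $f$ is the Laplace transform of
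$$
\mu_f(t)=\frac1{2\pi}\int_\R e^{(\sigma+i\tau)t}f(\sigma+i\tau)\,d\tau,
$$
where $\sigma>0$ is arbitrary. Hence $\mu_f(t)=O(e^{\sigma t})$ for each $\sigma>0$, and the choice $\sigma=1/t$ gives $\mu_f(t)=O(t^{\eta-1})$ as $t\to0$. So such an $f$ is admissible in our sense. So are all the potentials of Theorem \ref{THM2}, by the classical transforms
\begin{equation}\label{table}
\begin{array}{c|ccc}
f(r)&e^{-xr}/r\ \ (x>0)&r^{-x}\ \ (x>1)&e^{-\tau\sqrt r}\ \ (\tau>0)\\[2pt]\hline
\rule{0pt}{20pt}\mu_f(t)&\mathbf 1_{[x,+\infty)}(t)&\dfrac{t^{x-1}}{\Gamma(x)}&\dfrac{\tau}{2\sqrt\pi}\,t^{-3/2}e^{-\tau^2/(4t)}
\end{array}
\end{equation}

\section{Theta functions and optimality of $\Lambda_A$}\label{sec:theta}

\subsection{An inequality for three directions}

Let $R$ denote the rotation by $2\pi/3$.

\begin{lemma}\label{three}
Let $M$ be a real $2\times2$ matrix with $|\det M|=1$ and $2<\tr(M^{\mathsf T}M)\leq5/2$. If $e^\beta>32$ and $\|p\|\geq1$, then
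$$
\sum_{j=0}^2e^{-\beta\|MR^jp\|^2}>3e^{-\beta\|p\|^2}.
$$
\end{lemma}

\begin{proof}
Replacing $\beta$ by $\beta\|p\|^2$, we may assume $\|p\|=1$. The eigenvalues of $M^{\mathsf T}M$ are $\lambda$ and $1/\lambda$ with $1<\lambda\leq2$. If $\phi$ is the angle from an eigenvector for $\lambda$ to $p$, then
$$
\|MR^jp\|^2=c+d\,\xi_j,\qquad c=\frac{\lambda+\lambda^{-1}}2,\quad d=\frac{\lambda-\lambda^{-1}}2,\quad \xi_j=\cos\Big(2\phi+\frac{4\pi j}3\Big).
$$

\noindent\textbf{STEP 1: The worst direction is $\phi=0$.}
Put $\psi(\xi)=e^{-\beta(c+d\xi)}$. Let $P$ be the polynomial of degree at most two which agrees with $\psi$ at $1$, and with $\psi$ and $\psi'$ at $-1/2$. By Hermite's remainder formula, $\psi(\xi)-P(\xi)=\frac16\psi'''(\xi')(\xi-1)(\xi+\frac12)^2$ for some $\xi'$. As $\psi'''<0$, we get $\psi\geq P$ on $[-1,1]$. Moreover $\sum\xi_j=0$ and $\sum\xi_j^2=3/2$ for every $\phi$, so $\sum P(\xi_j)$ can be computed at $\phi=0$:
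$$
\sum_{j=0}^2\psi(\xi_j)\geq\sum_{j=0}^2P(\xi_j)=P(1)+2P(-\tfrac12)=e^{-\beta\lambda}+2e^{-\beta(\lambda+3/\lambda)/4}=:F(\lambda).
$$

\noindent\textbf{STEP 2: $F(\lambda)>F(1)=3e^{-\beta}$ on $(1,2]$.}
This holds at $\lambda=2$, because $F(2)>2e^{-7\beta/8}$ and $e^\beta>32>(3/2)^8$. Next,
$$
F'(\lambda)=\beta e^{-\beta\lambda}\Big[\frac{3-\lambda^2}{2\lambda^2}\,e^{3\beta(\lambda-1/\lambda)/4}-1\Big].
$$
Thus $F'$ is negative on $[\sqrt3,2]$, and on $[1,\sqrt3)$ it has the sign of
$$
G(\lambda)=\log\frac{3-\lambda^2}2+\Big[\frac{3\beta}4\Big(\lambda-\frac1\lambda\Big)-2\log\lambda\Big].
$$
The first term is concave, and the second has second derivative $(4\lambda-3\beta)/(2\lambda^3)<0$, since $\beta>3$. So $G$ is strictly concave, with $G(1)=0$. Hence, once $F'$ is nonpositive at a point of $(1,2]$, it is negative from there on. It follows that $F(\lambda)>\min\{F(1),F(2)\}=F(1)$ for $1<\lambda<2$.
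\end{proof}

\subsection{A short proof of Montgomery's theorem}

\begin{thm}[Montgomery \cite{Mont}]\label{Mgt}
If $L$ is not triangular, then $T_L(y)>T(y)$ for all $y>0$.
\end{thm}

\begin{proof}
By \eqref{jacobi} we may assume $y\geq1$, and by dilation $|L|=\sqrt3/2$. This is the area of $\Lambda:=\Z(1,0)\oplus\Z(1/2,\sqrt3/2)$, whose shortest nonzero vectors have length $1$. With $\beta=2\pi y/\sqrt3$ we have $\beta>3.6>5\log2$, that is $e^\beta>32$, and we must show that
\begin{equation}\label{goal}
\sum_{p\in L^*}e^{-\beta\|p\|^2}>\sum_{p\in\Lambda^*}e^{-\beta\|p\|^2}.
\end{equation}
Take a basis of $L$ satisfying \eqref{reduced}, and put $\ell=\|u\|^2$ and $k=u\cdot v\in[0,\ell/2]$. Then $\ell^2\leq\ell\|v\|^2=\frac34+k^2\leq\frac34+\frac14\ell^2$, so $\ell\leq1$.

\medskip\noindent\textbf{CASE 1: $\ell\leq3/5$.}
The two vectors $\pm u$ contribute at least $2e^{-3\beta/5}>8e^{-\beta}$ to the left side of \eqref{goal}. The set $\Lambda^*$ lies on concentric regular hexagons of sides $n=1,2,\dots$, with $6n$ points on the $n$-th. These points satisfy $\|p\|^2\geq n$: this is clear for $n=1$, and $\|p\|^2\geq3n^2/4\geq n$ for $n\geq2$. So the right side of \eqref{goal} is at most
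$$
\sum_{n\geq1}6ne^{-\beta n}=\frac{6e^{-\beta}}{(1-e^{-\beta})^2}<8e^{-\beta}.
$$

\noindent\textbf{CASE 2: $3/5<\ell\leq1$.}
Let $M$ send $(1,0)$ to $u$ and $(1/2,\sqrt3/2)$ to $v$. Then $L=M\Lambda$ and $|\det M|=1$. As $L$ is not triangular, $M$ is not orthogonal, so $\tr(M^{\mathsf T}M)>2$. Since $M$ sends $(0,1)$ to $(2v-u)/\sqrt3$,
$$
\tr(M^{\mathsf T}M)=\frac43\big(\ell+\|v\|^2-k\big)=\frac{4\ell}3+\frac1\ell-\frac{4k(\ell-k)}{3\ell}\leq\frac{4\ell}3+\frac1\ell<\frac52 .
$$
The last inequality holds because $4\ell/3+1/\ell$ is convex, with values $37/15$ at $\ell=3/5$ and $7/3$ at $\ell=1$. Now $\Lambda^*$ is a disjoint union of orbits $\{p,Rp,R^2p\}$ with $\|p\|\geq1$, and summing Lemma \ref{three} over these orbits gives \eqref{goal}.
\end{proof}

\section{Sufficient condition and applications}\label{sec:suff}

\subsection{Integral representation: Proof of Theorem \ref{THM1}}

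\begin{proof}
Let $|L|=A$ and $s=\pi/A$. The sum $\sum_{p\in L^*}e^{-t\|p\|^2}$ is $O(1/t)$ as $t\to0$, by \eqref{jacobi}, and it decays exponentially as $t\to+\infty$. By Definition \ref{adm}, Fubini's theorem therefore applies, and with $t=sy$ we obtain
\begin{equation}\label{unfolded}
E_f[L]=s\int_0^{+\infty}[T_L(y)-1]\,\mu_f(sy)\,dy.
\end{equation}
On $(0,1)$ we change $y$ into $1/y$ and use $T_L(1/y)-1=y[T_L(y)-1]+(y-1)$. This gives \eqref{rep} with
$$
C_A=s\int_1^{+\infty}(y^{-1}-y^{-2})\,\mu_f(s/y)\,dy,
$$
which converges absolutely because $|\mu_f(t)|/t$ is integrable on $(0,s)$. Consequently
$$
E_f[L]-E_f[\Lambda_A]=s\int_1^{+\infty}[T_L(y)-T(y)]\,g_A(y)\,dy.
$$
If $L$ is not triangular, the bracket is positive by Theorem \ref{Mgt}, and the remaining assertions follow.
\end{proof}

\begin{remark}\label{counter}
The potential $f(r)=(e^{-2r}-e^{-r})/r$ has coefficients with sum zero, and $\mu_f=-\mathbf 1_{[1,2)}$. By \eqref{unfolded} and Theorem \ref{Mgt}, $\Lambda_A$ is the unique \emph{maximizer} of $E_f$ at every area $A$. This is the example announced in Remark \ref{degenerate}.
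\end{remark}

\subsection{High density: Proof of Theorem \ref{THM2}.A}

\begin{prop}\label{HD}
Let $f$ be admissible, and let $t_0,\delta,K>0$ be such that $\mu_f(t)\geq\delta$ for $t\geq t_0$ and $t\mu_f(t)>-K$ for $t>0$. If $A\leq\pi\min\{1/t_0,\delta/K\}$, then $\Lambda_A$ is the only minimizer of $E_f$ of area $A$, up to rotation.
\end{prop}

\begin{proof}
With $s=\pi/A$ and $y\geq1$, we have $g_A(y)=\mu_f(sy)+\frac1s\cdot\frac sy\,\mu_f\big(\frac sy\big)>\delta-\frac Ks\geq0$. Theorem \ref{THM1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}.A]
By \eqref{table}, in all three families $\mu_f$ is bounded on bounded intervals. As $t\to+\infty$, it tends to $\sum a_i$ for $\varphi_{a,x}$, and to $+\infty$ for $V_{a,x}$ and $f_{a,x,b,t}$. Whenever this limit is positive, constants $t_0,\delta,K$ as in Proposition \ref{HD} exist. The only other case is that of $\varphi_{a,x}$ with nonnegative partial sums. Then $\mu_f\geq0$ and $\mu_f=a_1>0$ on an interval, so Theorem \ref{THM1} applies for every $A$.
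\end{proof}

\subsection{Removing the area constraint}

\begin{prop}\label{global}
Let $f$ be admissible and let $\rho>0$. Assume that
\begin{enumerate}
\item[(i)] $f$ is strictly increasing on $[\rho,+\infty)$;
\item[(ii)] for each $A\leq\rho$, $\Lambda_A$ is the only minimizer of $E_f$ of area $A$, up to rotation;
\item[(iii)] $A\mapsto E_f[\Lambda_A]$ attains its minimum over $(0,\rho]$ at exactly one point $A_*$.
\end{enumerate}
Then $\Lambda_{A_*}$ is the only minimizer of $E_f$ among all Bravais lattices, up to rotation.
\end{prop}

\begin{proof}
By (ii) and (iii), it suffices to show that any $L$ with $|L|>\rho$ has strictly more energy than some lattice of area at most $\rho$. Let $u$ be a shortest nonzero vector of $L$. If $\|u\|^2>\rho$, shrink $L$ by a homothety until $\|u\|^2=\rho$. The lattice lies on lines parallel to $u$, with some spacing $d$. If $d^2>\rho$, contract it perpendicularly to $u$ until $d^2=\rho$. The final area is $\|u\|d\leq\rho$, so at least one contraction took place. In both contractions, every vector that moves becomes shorter and keeps a squared length of at least $\rho$. By (i), the energy has strictly decreased.
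\end{proof}

\section{Screened Coulomb potentials: Proof of Theorem \ref{THM2}.B.1}\label{sec:yuk}

\begin{proof}
We check the hypotheses of Proposition \ref{global} for $f=\varphi^{AR}_{a,x}$ and
$$
\rho=\frac\pi{x_2}\min\Big\{1,\frac{a_2}{a_1}-1\Big\}.
$$

\noindent\textbf{STEP 1: Hypothesis (i).}
The derivative $f'(r)$ has the sign of $Q(r)-1$, where
$$
Q(r)=\frac{a_1(1+x_1r)e^{-x_1r}}{a_2(1+x_2r)e^{-x_2r}},\qquad (\log Q)'(r)=\frac{x_2^2r}{1+x_2r}-\frac{x_1^2r}{1+x_1r}>0.
$$
Conditions \eqref{cond} say that $Q\geq1$ at $\frac\pi{x_2}$ and at $\frac\pi{x_2}\big(\frac{a_2}{a_1}-1\big)$. Hence $Q(\rho)\geq1$, and $f'>0$ on $(\rho,+\infty)$.

\medskip\noindent\textbf{STEP 2: Hypothesis (ii).}
The function $\mu_f$ equals $0$ on $(0,x_1)$, $-a_1$ on $[x_1,x_2)$ and $a_2-a_1$ on $[x_2,+\infty)$. Apply Proposition \ref{HD} with $t_0=x_2$, $\delta=a_2-a_1$ and $K=a_1x_2$.

\medskip\noindent\textbf{STEP 3: Hypothesis (iii).}
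We show that
$$
H(A):=A\,E_f[\Lambda_A]=\sum_{p\in\Lambda_1^*}\frac{a_2e^{-x_2A\|p\|^2}-a_1e^{-x_1A\|p\|^2}}{\|p\|^2}
$$
is strictly convex on $(0,\rho]$. Differentiating term by term gives
$$
H''(A)=\frac\pi{A^2}\big[a_2\kappa(y_2)-a_1\kappa(y_1)\big],\qquad y_i=\frac\pi{x_iA},\quad \kappa(y)=-y^{-2}T'(1/y).
$$
Differentiating \eqref{jacobi} gives $\kappa(y)=T(y)+yT'(y)$. In particular $\kappa(1)=T(1)/2>1/2$, and
$$
1-\kappa(y)=\sum_{p\in\Lambda_1^*}(w_py-1)e^{-w_py},\qquad w_p:=\pi\|p\|^2>3.
$$
For $y\geq1$ and $w>3$, the function $(1+y)(wy-1)e^{-wy}$ is positive and decreasing in $y$, since its logarithmic derivative is less than $\frac12+\frac32-3$. Hence $0<(1+y)(1-\kappa(y))\leq2(1-\kappa(1))<1$, that is,
$$
\frac y{1+y}<\kappa(y)<1\qquad(y\geq1).
$$
For $A\leq\rho$ we have $y_1>y_2\geq1$ and $y_2/(1+y_2)\geq a_1/a_2$, so $H''(A)>0$.

As $A\to0$, we have $A^2H''(A)\to\pi(a_2-a_1)>0$. Integrating twice shows that $H(A)\to+\infty$. Thus $E_f[\Lambda_A]=H(A)/A$ attains a minimum $E_0$ on $(0,\rho]$. The function $H(A)-E_0A$ is nonnegative and strictly convex there, so it vanishes only once.

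\medskip\noindent\textbf{STEP 4: The example.}
If $a_2=2a_1$, both conditions \eqref{cond} become $(1+X)e^{\pi-X}\geq2(1+\pi)$, with $X=\pi x_1/x_2$. The left side decreases in $X>0$, and at $X=0.695\pi$ it exceeds $3.183\times2.606>8.29>2(1+\pi)$.
\end{proof}

\section{Lennard-Jones type potentials: Proof of Theorem \ref{THM2}.B.2}\label{sec:LJ}

\begin{proof}
We apply Proposition \ref{global} to $f=V^{LJ}_{a,x}$, with $\rho=\big(\frac{a_2x_2}{a_1x_1}\big)^{1/(x_2-x_1)}$. Since $f'>0$ on $(\rho,+\infty)$, (i) holds. By \eqref{table},
$$
g_A(y)=\frac{2A}{\pi\sqrt y}\Big[c_2\cosh\big((x_2-\tfrac12)\log y\big)-c_1\cosh\big((x_1-\tfrac12)\log y\big)\Big],\qquad c_i=\frac{a_i(\pi/A)^{x_i}}{\Gamma(x_i)}.
$$
For $A\leq\rho$ we have
$$
\frac{c_2}{c_1}=\Big(\frac\rho A\Big)^{x_2-x_1}\frac{h(x_1)}{h(x_2)}\geq1.
$$
Hence $g_A>0$ on $(1,+\infty)$, and (ii) follows from Theorem \ref{THM1}. Finally,
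$$
E_f[\Lambda_A]=a_2\zeta_{\Lambda_1}(2x_2)A^{-x_2}-a_1\zeta_{\Lambda_1}(2x_1)A^{-x_1}
$$
is strictly decreasing up to the area $A_*$ of \eqref{area} and strictly increasing beyond it. All vectors of $\Lambda_1^*$ are longer than $1$, so $\zeta_{\Lambda_1}(2x_2)<\zeta_{\Lambda_1}(2x_1)$ and $A_*<\rho$. This gives (iii).

The listed pairs of exponents satisfy $h(x_2)\leq h(x_1)$ because
\[
h(1.5)=\frac3{4\pi}\ >\ h(2)=\frac2{\pi^2}\ >\ \max\{h(2.5),h(3)\}=\max\Big\{\frac{15}{8\pi^2},\frac6{\pi^3}\Big\}.\qedhere
\]
\end{proof}

\end{document}
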